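# The Exact Complexity of Winning under Load-Balancing Committee Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phragmén's optimization rules elect a committee whose cost can be spread as evenly as possible over its supporters. They are known to be NP-hard. We determine how hard it is to decide whether a given candidate is in a winning committee, answering a question of Lackner and Skowron for these rules. For the Monroe and Chamberlin–Courant rules, this problem is complete for $\Theta_2^p$, the class of problems solvable with parallel queries to NP. We show that the same holds for the rule that minimizes the maximum load. In contrast, leximax-Phragmén and var-Phragmén are complete for $\Delta_2^p=\mathrm{P}^{\mathrm{NP}}$. This holds even for unweighted voters who approve at most two candidates each, with a constant number of supporters per candidate. For leximax-Phragmén we classify the problem for all constant bounds on these two parameters.

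## 1 Introduction

Many committee voting rules are defined by an optimization problem, and most of these problems are NP-hard. Such a result is usually proved for a threshold question: is there a committee whose score reaches a given value? A candidate in an election has a different question, namely whether she is in an optimal committee. This is the *Candidate Winner* problem. NP-hardness does not locate its complexity, because a positive answer also asserts that no better committee exists.

Winner problems of hard voting rules often turn out to be complete for $\Theta_2^p$. When scores take polynomially many values, one round of parallel queries to an NP oracle finds both the optimum and the winners. Sonar et al. [15] proved $\Theta_2^p$-completeness of Candidate Winner for the Monroe and Chamberlin–Courant rules. Lackner and Skowron [12, Section 7.2] list the corresponding analysis of other hard approval-based rules as an open problem.

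In this paper, we carry out this analysis for the load-balancing rules of Phragmén. Each elected candidate creates a unit of load, which her supporters share. A rule may minimize the largest voter load, refine this objective lexicographically, or minimize the variance of the loads. The three objectives look similar, but the last two lead to a harder winner problem, unless $\Theta_2^p=\Delta_2^p$.

### 1.1 Results and Outline of the Paper

Table 1 summarizes our results. Here $s$ bounds the number of candidates approved by a voter, and $d$ bounds the number of voters approving a candidate.

| Rule | $s=1$, or $d=1$, or $s=d=2$ | All other $(s,d)$ |
|---|---|---|
| max-Phragmén | P (Theorem 5) | $\Theta_2^p$-complete (Theorem 8) |
| leximax-Phragmén | P (Theorem 5) | $\Delta_2^p$-complete (Theorem 8) |
| var-Phragmén | P (Theorem 5) | $\Delta_2^p$-complete if $s\ge2$, $d\ge6$ (Theorem 11) |

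*Table 1: Complexity of Candidate Winner. The completeness results also hold without bounds on $s$ and $d$.*

The unrestricted problem is thus settled for all three rules. For var-Phragmén, we do not settle the remaining cases with $d\le5$.

Section 2 discusses related work and Section 3 gives the definitions. Section 4 contains the upper bounds. In Section 5 we prove hardness for the first two rules, using the sizes of connected groups of candidates to encode priorities. In Section 6 we treat var-Phragmén, where the priorities are encoded in exponentially small differences between sums of unit fractions.

## 2 Related Work

Brill et al. [1] give the formal definitions of leximax-Phragmén and var-Phragmén that we use. They prove that the threshold problems are NP-complete for $s=2$ and $d=3$, and they give mixed-integer programs for both rules. Two of our constructions use their representation of a graph as an election, with vertices as candidates and edges as voters. Cevallos and Stewart [2] study the approximability of the maximum load under the name *maximin support*. Janeczko and Faliszewski [10] study the complexity of detecting ties under several approval-based rules.

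Winner determination is $\Theta_2^p$-complete for the rules of Dodgson [8], Young [14] and Kemeny [9]. Classical $\Delta_2^p$-complete problems rely on numbers written in binary or on an explicit priority order [11, 13]. In social choice, $\Delta_2^p$-completeness is known for Kemeny's rule with binary multiplicities [5] and for lexicographic rules in judgment aggregation [4]. In our instances, all voters have unit weight and every ballot has constant size.

Our reductions borrow three devices. The orientation gadget in Section 5.1 follows the hardness proof for graph balancing of Ebenlendr et al. [3]. The graph in Section 6.2 is a standard bounded-degree reduction from satisfiability to independent set (cf. [6, 7]). The idea of hiding large integers in fractions with small coprime denominators appears in work of Wojtczak [17] on rational knapsack problems.

## 3 Preliminaries

An *election* consists of voters $N=\{1,\dots,n\}$, a set $C$ of candidates, a nonempty set $N_c\subseteq N$ of *supporters* for each $c\in C$, and a number $k\le|C|$. Voter $i$ *approves* $c$ if $i\in N_c$. For $S\subseteq C$, let $N(S)=\bigcup_{c\in S}N_c$. A *committee* is a set of $k$ candidates. An election is *$(s,d)$-bounded* if every voter approves at most $s$ candidates and every candidate has at most $d$ supporters.

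### 3.1 The Rules

A *load distribution* for a committee $S$ splits one unit of load for each $c\in S$ among the voters in $N_c$. Let $\lambda_i$ be the total load of voter $i$. Each of the following rules selects all committees that have an optimal load distribution.

- **max-Phragmén** minimizes $\max_i\lambda_i$.
- **leximax-Phragmén** lexicographically minimizes the vector of loads sorted in non-increasing order.
- **var-Phragmén** minimizes $\sum_i\lambda_i^2$.

**Definition 1.** For a fixed rule, *Candidate Winner* asks, given an election and a candidate $c^*$, whether $c^*$ belongs to some selected committee.

**Example 1.** Let $N_a=\{1\}$, $N_b=\{2\}$, $N_c=\{2,3\}$ and $k=2$. The best sorted load vector is $(1,\frac12,\frac12)$ for $\{a,c\}$, and $(1,1,0)$ for the other two committees. Hence $b$ is a winner under max-Phragmén, but not under the other two rules.

### 3.2 Complexity Classes

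The class $\Delta_2^p$ consists of the problems decidable in polynomial time with an NP oracle. Its subclass $\Theta_2^p$ allows only logarithmically many queries or, equivalently, one round of parallel queries. Hardness always refers to polynomial-time many-one reductions. We use two published results.

- **Krentel [11].** It is $\Delta_2^p$-hard to decide whether a Boolean formula is satisfiable and its lexicographically largest satisfying assignment makes the last variable true.
- **Wagner [16].** A problem is $\Theta_2^p$-hard if there is a polynomial-time map from lists of formulas $\varphi_1,\dots,\varphi_{2h}$ to instances with the following property. Whenever the satisfiable formulas form a prefix of the list, the instance is positive exactly if that prefix has odd length.

A *pointed formula* is a pair $(\psi,p)$. Here $\psi$ is a satisfiable CNF formula with variables $x_1,\dots,x_r$ and $m\ge1$ clauses, each clause has at most three literals on distinct variables, and $1\le p\le r$. The *lead* of an assignment is the largest $j\ge0$ such that $x_1,\dots,x_j$ are all true.

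**Lemma 1.** *For pointed formulas $(\psi,p)$, the following hold.*

*(a) It is $\Delta_2^p$-hard to decide whether $x_p$ is true in the lexicographically largest satisfying assignment.*

*(b) It is $\Theta_2^p$-hard to decide whether $x_p$ is true in a satisfying assignment of maximum lead, even if all such assignments agree on $x_p$.*

*Proof.* The usual conversion to 3-CNF adds auxiliary variables and preserves the set of satisfying assignments on the original ones. We put the auxiliary variables last. It then suffices to construct arbitrary satisfiable formulas.

For (a), replace $\varphi(y_1,\dots,y_h)$ by
$$(y_0\wedge\varphi)\vee(\neg y_0\wedge\neg y_1\wedge\dots\wedge\neg y_h),$$
put $y_0$ first, and point at $y_h$. Krentel's result gives the claim.

For (b), take $\varphi_1,\dots,\varphi_{2h}$ on disjoint sets of variables and form
$$\bigwedge_{j=1}^{2h}(y_j\to\varphi_j)\ \wedge\ \neg y_{2h+1}\ \wedge\ \bigl(z\leftrightarrow y_1\oplus\dots\oplus y_{2h}\bigr).$$
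Put $y_1,\dots,y_{2h+1}$ first and point at $z$. Suppose that exactly the first $j$ formulas are satisfiable. Then the maximum lead is $j$. In every satisfying assignment with this lead, the true $y$-variables are exactly $y_1,\dots,y_j$, so $z$ is true exactly if $j$ is odd. Wagner's result gives the claim. ∎

## 4 Upper Bounds

### 4.1 Load Levels

Let $\Lambda=\{a/b: 0\le a\le k,\ 1\le b\le n\}$, where $a$ and $b$ are integers.

**Lemma 2.** *Fix a committee. In every load distribution for it that is optimal for the leximax or the variance objective, all loads lie in $\Lambda$.*

*Proof.* Suppose that a candidate places positive load on voter $i$ and has a supporter $j$ with $\lambda_j<\lambda_i$. Moving a small amount of this load from $i$ to $j$ improves both objectives. In an optimum, therefore, each candidate places her entire unit on voters of one common load. If exactly $b\ge1$ voters have load $\lambda$, then $b\lambda$ is the number of candidates placing load on them. ∎

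Let $\rho(\lambda)$ be the number of elements of $\Lambda$ smaller than $\lambda$. For the three rules, we define the *cost* of a vector in $\Lambda^n$ as
$$\max_i\rho(\lambda_i),\qquad \sum_i\bigl((n+1)^{\rho(\lambda_i)}-1\bigr),\qquad (n!)^2\sum_i\lambda_i^2, \tag{1}$$
respectively. Each cost is an integer with polynomially many bits, and it orders $\Lambda^n$ as the corresponding rule does.

**Theorem 3.** *Candidate Winner is in $\Theta_2^p$ for max-Phragmén, and in $\Delta_2^p$ for leximax-Phragmén and var-Phragmén.*

*Proof.* Optimal distributions exist by compactness, and a leximax optimum also minimizes the maximum load. By Lemma 2, it suffices to consider load vectors in $\Lambda^n$.

Whether a given committee can realize a given load vector is a flow problem. Hence it is in NP to decide whether some committee realizes a vector of cost at most a given bound. The same holds if the committee must contain $c^*$.

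We find the optimal cost by binary search and then ask one query about $c^*$. For max-Phragmén the cost is at most $|\Lambda|$, so logarithmically many queries suffice. ∎

### 4.2 Blocks

The *incidence graph* of $S\subseteq C$ is the bipartite graph on $S\cup N(S)$ that joins each candidate to her supporters. We call its components the *blocks* of $S$. Load cannot move between blocks, and by (1) each block can be optimized separately.

By the max-flow min-cut theorem, a set $S$ has a distribution with all loads at most $\lambda$ if and only if
$$|S'|\le\lambda\,|N(S')|\quad\text{for all }S'\subseteq S. \tag{2}$$
If the voters of a block can all receive the same load, then this is optimal on that block for each of the three objectives.

**Lemma 4.** *Consider a block with $t$ candidates, each having exactly $a+1$ supporters, where $a\ge1$.*

*(a) In every distribution, some voter of the block has load at least $t/(at+1)$. If the block contains a cycle, some voter has load at least $1/a$.*

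*(b) If the block is a tree, then it has $at+1$ voters, and they can all receive load $t/(at+1)$.*

*Proof.* The block is connected and has $(a+1)t$ edges. It therefore has $at+1$ voters if it is a tree, and at most $at$ voters otherwise. This proves (a).

In a tree, any $t'\ge1$ candidates form a forest together with their supporters, so they have at least $at'+1$ supporters. Since $t/(at+1)$ increases with $t$, part (b) follows from (2). ∎

**Theorem 5.** *If $s=1$, $d=1$, or $s=d=2$, then Candidate Winner on $(s,d)$-bounded elections is in P for all three rules.*

*Proof.* Every component of the incidence graph of $C$ is a star, a path or a cycle. The same is then true of every block of a committee.

Each such block admits equal loads. This is clear for stars, and Lemma 4 covers paths whose two ends are voters. In any other path or cycle, there are at least as many candidates as voters, while every proper subset $S'$ of the candidates has at least $|S'|$ supporters. So (2) applies.

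For each component and each $j$, we compute the least cost of choosing $j$ of its candidates. In a star, only the number of chosen candidates matters. In a path, the blocks are intervals, and dynamic programming along the path applies. In a cycle, either every candidate is chosen, or we try each possible omitted candidate and treat the rest as a path.

A second dynamic program divides the $k$ seats among the components. We run the computation once as it is and once with $c^*$ forced into the committee, and compare the two costs. ∎

## 5 Maximum Load and Its Lexicographic Refinement

We first translate a formula into an orientation problem. We then realize this problem by elections in two ways.

### 5.1 An Orientation Problem

Fix a pointed formula $(\psi,p)$. Put $B=r+1$, and let $T\ge(2m+3)B$ be an integer to be chosen later.

The graph $H$ has a node for each of the $2r$ literals and a node for each clause. The *variable edge* $\{x_i,\neg x_i\}$ has weight $(m+1)B$. For each literal $\ell$ of a clause $K$, the *clause edge* $\{\ell,K\}$ has weight $B$. The nodes have *base sizes*
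$$b(x_i)=T-(m+1)B+(r+1-i),\qquad b(\neg x_i)=T-(m+1)B,\qquad b(K)=T-(|K|-1)B.$$
Every base size is at least $T-(m+1)B$.

An *orientation* gives each edge to one of its endpoints. The *size* of a node is its base size plus the weight it receives. An orientation is *admissible* if all sizes are less than $T+B$. It *encodes* the assignment in which a literal is false exactly if it receives its variable edge.

**Lemma 6.** *The admissible orientations encode exactly the satisfying assignments. In an admissible orientation, the nodes of size greater than $T$ are exactly the positive literals $x_i$ that are false, and such a node has size $T+r+1-i$.*

*Proof.* In any orientation, a true literal has size at most $T-(m+1)B+r+mB<T$.

Consider an admissible orientation. A false literal has size at least $T$ before receiving any clause edge, so it receives none. Its size is $T$ if it is negative, and $T+r+1-i$ if it is $x_i$. A clause receiving all its edges would have size $T+B$. Hence every clause has size at most $T$, and one of its edges goes to a true literal.

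Conversely, take a satisfying assignment and give each variable edge to its false literal. For each clause, give one edge to a true literal and the others to the clause. All sizes are then at most $T+r<T+B$. ∎

**Definition 2.** An election with a candidate $c^*$ *realizes* $H$ if there is a strictly increasing function $g$ with the following properties.

1. Each admissible orientation corresponds to a committee with one block per node. The block of a node of size $t$ admits the equal load $g(t)$, and its number of voters depends only on $t$.
2. Every committee that has a distribution with maximum load less than $g(T+B)$ corresponds to an admissible orientation.
3. Such a committee contains $c^*$ exactly if the encoded assignment makes $x_p$ true.

**Lemma 7.** *In an election realizing $H$, every leximax-Phragmén committee encodes the lexicographically largest satisfying assignment. Every max-Phragmén committee encodes a satisfying assignment of maximum lead.*

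*Proof.* Since $\psi$ is satisfiable, some committee has maximum load less than $g(T+B)$. Under both rules, every winning committee therefore corresponds to an admissible orientation.

Compare two admissible orientations whose assignments first differ at $x_i$. By Lemma 6, their optimal load vectors contain the same entries above $g(T+r+1-i)$, with the same multiplicities. Only the orientation with $x_i$ false has entries equal to this value, so it is worse in the leximax order.

If the first false variable is $x_i$, the maximum load is $g(T+r+1-i)$. If no variable is false, it is at most $g(T)$. Thus a larger lead gives a strictly smaller maximum load. ∎

### 5.2 The Classification

**Theorem 8.** *Let $s,d\ge2$ with $(s,d)\ne(2,2)$. On $(s,d)$-bounded elections, Candidate Winner is $\Delta_2^p$-complete for leximax-Phragmén and $\Theta_2^p$-complete for max-Phragmén.*

*Proof.* By Lemmas 1 and 7 and Theorem 3, it suffices to realize $H$, in polynomial time, by a $(2,3)$-bounded election and by a $(3,2)$-bounded election. Write $e^*=\{x_p,\neg x_p\}$.

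**A $(2,3)$-bounded realization.** Take $T=(2m+3)B$. We build a graph $G$ of maximum degree three.

For each node $h$ of $H$, create a path on $b(h)$ vertices. For each edge $e=\{h,h'\}$ of weight $w$, create a triangle on vertices $u_{e,h}$, $u_{e,h'}$, $u_e$, and attach a pendant path of $w-2$ further vertices to $u_e$. Join $u_{e,h}$ to a vertex on the path of $h$, and $u_{e,h'}$ to a vertex on the path of $h'$. Use distinct path vertices for distinct edges. This is possible because $b(h)\ge(m+2)B$.

The candidates are the vertices of $G$. Each edge of $G$ is a voter who approves its two endpoints. Add voters approving a single candidate until every candidate has exactly three supporters. Put
$$k=|V(G)|-|E(H)|,\qquad g(t)=\frac{t}{2t+1},\qquad c^*=u_{e^*,\neg x_p}.$$

An orientation corresponds to the committee that omits $u_{e,h}$ for each edge $e$ and the endpoint $h$ that does not receive $e$. The other two triangle vertices and the pendant path then add exactly $w$ candidates to the block of the receiving node. All blocks are trees. Properties 1 and 3 follow, using Lemma 4 with $a=2$.

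For property 2, consider a committee with maximum load less than $g(T+B)<\frac12$. By Lemma 4, its blocks are trees with fewer than $T+B$ candidates. It must omit a vertex of every triangle. By the choice of $k$, it omits exactly one vertex per triangle and nothing else.

If it omitted $u_e$ for some $e=\{h,h'\}$, the paths of $h$ and $h'$ would lie in one block. That block would have at least
$$2\bigl(T-(m+1)B\bigr)=T+B$$
candidates, which is impossible. Hence the committee corresponds to an orientation, and this orientation is admissible.

**A $(3,2)$-bounded realization.** Let $h_1,\dots,h_\nu$ be the nodes of $H$, and put
$$D=\nu(2m+5)B,\qquad \tau=(3\nu+1)D,\qquad T=2\tau+(2m+4)B.$$
We build a graph $G'$ of maximum degree three.

For node $h_j$, create a path on $b(h_j)$ vertices. Its first $\tau+jD$ vertices and its last $\tau-jD$ vertices are its two *tails*. The remaining vertices, of which there are at least $(m+3)B$, form its *middle*.

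For each edge $e=\{h,h'\}$ of weight $w$, create a vertex $v_e$ with a pendant path of $w-1$ further vertices. Join $v_e$ to a middle vertex of $h$ and to a middle vertex of $h'$. We call these middle vertices *ports*, and we use distinct ports for distinct edges.

This time the voters are the vertices of $G'$. The candidates are its edges, each supported by its two endpoints. Put
$$k=|V(G')|-\nu,\qquad g(t)=\frac{t-1}{t},$$
and let $c^*$ be the edge from $v_{e^*}$ to the middle of $\neg x_p$.

An orientation corresponds to the committee that omits, for each $e$, the edge from $v_e$ to the endpoint that does not receive $e$. This committee is a spanning forest whose $\nu$ components have as many vertices as the node sizes prescribe. Properties 1 and 3 follow, using Lemma 4 with $a=1$.

For property 2, consider a committee with maximum load less than $g(T+B)<1$. By Lemma 4 it is a forest. It therefore has exactly $\nu$ components on $V(G')$, each with fewer than
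$$T+B=2\tau+D/\nu$$
vertices. Since $|V(G')|\ge2\tau\nu$, every component has at least $2\tau-D$ vertices. We proceed in three steps.

*Each component contains exactly the two tails of one node.* A tail has at most $\tau+\nu D<2\tau-D$ vertices, so no component lies inside a tail. As tails are pendant paths, each tail lies entirely in one component. Three tails have at least $3\tau-3\nu D=2\tau+D$ vertices, which is too many. Hence every component contains exactly two tails. Their total size is $2\tau+zD$ for an integer $z$, and the size bound gives $z\le0$. These integers sum to zero over the components, so all of them are zero. The two tails thus have sizes $\tau+jD$ and $\tau-jD$ for the same $j$.

*Each component contains the middle of its node.* For each node, consider the path in the forest between its two tails, which we call its *route*. Routes of different nodes are vertex-disjoint.

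Suppose that a route enters the middle of a clause node $K$ other than its own node. It then occupies at least two ports of $K$. The route of $K$ must avoid these vertices, so it has to leave and re-enter its middle through two further ports. This is impossible, because $K$ has at most three ports.

Now suppose that the route of a node $h$ leaves the path of $h$. Its detour traces a closed trail in $H$ through $h$, and this trail contains a cycle through $h$. The variable edges form a matching, and no clause contains both literals of a variable. Hence every cycle of $H$ contains at least two clause nodes. One of them differs from $h$, contradicting the previous paragraph.

*The committee corresponds to an orientation.* No component is without tails, and no component contains the paths of two nodes. So each $v_e$, together with its entire pendant path, is attached to exactly one endpoint of $e$. This defines an orientation, which is admissible by the size bound.

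In both realizations, all numbers are polynomial in $r$ and $m$. ∎

## 6 Variance of Loads

The variance objective has no built-in priorities. We create them by giving variable $x_i$ an effect proportional to $2^{r-i}$ on the objective. Since the election must have polynomial size, the common factor will be exponentially small.

### 6.1 Sums of Unit Fractions

For a list $L$ of positive integers, let $R(L)=\sum_{q\in L}1/q$, counting repetitions.

**Lemma 9.** *In time polynomial in $r$, one can compute a rational $\delta>0$ and lists $L_i^+,L_i^-$ for $i=1,\dots,r$ such that*
$$|L_i^+|=|L_i^-|\qquad\text{and}\qquad R(L_i^+)-R(L_i^-)=2^{r-i}\delta.$$
*All entries are greater than $1$, congruent to $1$ modulo $5$, and polynomially bounded in $r$.*

*Proof.* Let $q_1<\dots<q_{r+1}$ be the fourth powers of the first $r+1$ primes greater than $5$. They are pairwise coprime, congruent to $1$ modulo $5$, and polynomially bounded. Their product $Q$ exceeds $2^r$.

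Fix $i$. Choose integers $0\le a_j<q_j$ with $a_jQ/q_j\equiv2^{r-i}\pmod{q_j}$. By the Chinese remainder theorem,
$$\sum_j\frac{a_j}{q_j}=\frac{2^{r-i}}{Q}+z$$
for an integer $z$. The left side lies in $[0,r+1)$ and $0<2^{r-i}/Q<1$, so $0\le z\le r$.

Start with a list $L^+$ containing $a_j$ copies of $q_j$ for each $j$, and a list $L^-$ containing $zq_1$ copies of $q_1$. Then $R(L^+)-R(L^-)=2^{r-i}/Q$.

It remains to equalize the lengths. Let $e$ be the absolute difference of the two lengths. Repeat each list $q_2-q_1$ times. Then append $eq_1$ copies of $q_1$ to the longer list and $eq_2$ copies of $q_2$ to the shorter one. This adds $e$ to both reciprocal sums and makes the lengths equal. The lemma follows with $\delta=(q_2-q_1)/Q$. ∎

### 6.2 The Construction

Fix a pointed formula $(\psi,p)$ and take the lists from Lemma 9. By appending equally many copies of $q_1$ to both lists, we may assume that their common length $\ell_i$ is at least $m+1$.

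We build a graph $G=(V,E)$ of maximum degree three. For each variable $x_i$, it has a cycle of length $2\ell_i$ whose vertices are labelled $x_i$ and $\neg x_i$ alternately. For each clause, it has a clique with one vertex per literal. Each clique vertex is joined to a cycle vertex labelled with the opposite literal, and distinct clique vertices use distinct cycle vertices.

Let $k_0=m+\sum_i\ell_i$. An independent set of size $k_0$ contains one label class from each cycle and one vertex from each clique. It *encodes* the assignment that makes the chosen labels true. The assignments encoded in this way are exactly the satisfying ones.

Assign the entries of $L_i^+$ to the cycle vertices labelled $x_i$, and the entries of $L_i^-$ to those labelled $\neg x_i$. Assign $q_1$ to every clique vertex. Multiply all these numbers by $F=5|V|+1$, and denote the result at vertex $v$ by $q(v)$. Then
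$$q(v)=5t(v)+1\ \text{ for an integer }t(v)\ge1,\qquad\sum_{v\in V}\frac1{q(v)}\le1. \tag{3}$$

The election has two kinds of candidates.

- For each $v\in V$, there is a *chain* of $t(v)$ candidates with six supporters each. Consecutive candidates share exactly one supporter, and no other supporters are shared between chain candidates. The chain thus has $q(v)$ voters. One unshared supporter of its first candidate is called the *link* of $v$.
- Each $v\in V$ is itself a candidate with exactly four supporters. These are its link, one voter for each incident edge (who approves both endpoints of that edge), and as many voters approving only $v$ as are needed.

The election is $(2,6)$-bounded. Every chain candidate has at least four supporters who approve nobody else. Put
$$P=\sum_{v\in V}t(v),\qquad k=k_0+P,\qquad \beta=\frac{k_0}{4}+\frac P5-\frac{|V|-k_0}{25}.$$
A committee is *regular* if it consists of all chain candidates and an independent set $I$ of size $k_0$. For a committee $S$, let $\sigma(S)$ be the least value of $\sum_i\lambda_i^2$ over its load distributions.

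**Lemma 10.** *A regular committee $S$ with independent set $I$ satisfies*
$$\sigma(S)=\beta+\frac1{25}\sum_{v\notin I}\frac1{q(v)}.$$
*Every other committee satisfies $\sigma(S)\ge\beta+\frac1{20}$.*

*Proof.* For any numbers $y_i$, we have $\lambda_i^2\ge2y_i\lambda_i-y_i^2$. Each candidate places her unit of load on her supporters, so
$$\sum_i\lambda_i^2\ \ge\ 2\sum_{c\in S}\min_{i\in N_c}y_i-\sum_iy_i^2. \tag{4}$$
The same inequality holds within each block.

Let $S$ be regular. For $v\notin I$, the chain of $v$ is a block, and it is a tree. By Lemma 4 with $a=5$, it contributes
$$\frac{t(v)^2}{q(v)}=\frac{t(v)}5-\frac1{25}+\frac1{25\,q(v)}.$$

For $v\in I$, the candidate $v$ and its chain form one block. Let $v$ place $\frac14$ on each supporter. Let each chain candidate place $\frac15$ on each supporter except the one shared with her predecessor, where the predecessor of the first chain candidate is $v$. This contributes $\frac14+\frac{t(v)}5$. Taking these loads as the $y_i$ in (4) shows that no distribution does better. Summing over all blocks gives the first claim.

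Now let $S$ be any committee, and put $I=S\cap V$. If $S$ omits $j\ge0$ chain candidates, then $|I|=k_0+j$. Let $e$ be the number of edges of $G$ inside $I$. Set $y_i=\frac14$ on $N(I)$, $y_i=\frac15$ on $N(S)\setminus N(I)$, and $y_i=0$ elsewhere.

We have $|N(I)|=4|I|-e$. The chains have $5P+|V|$ voters in total. Among them, $|I|$ links lie in $N(I)$, and at least $4j$ other voters approve only omitted candidates. Hence (4) gives
$$
\begin{aligned}
\sigma(S)&\ge 2\left(\frac{|I|}4+\frac{P-j}5\right)-\frac{4|I|-e}{16}-\frac{5P+|V|-|I|-4j}{25}\\
&=\beta+\frac j{20}+\frac e{16}.
\end{aligned}
$$
If $S$ is not regular, then $j\ge1$ or $e\ge1$. ∎

**Theorem 11.** *Candidate Winner for var-Phragmén is $\Delta_2^p$-complete, even on $(2,6)$-bounded elections.*

*Proof.* Membership follows from Theorem 3, and the election above can be constructed in polynomial time.

Since $\psi$ is satisfiable, a regular committee exists. By (3) and Lemma 10, its value is at most $\beta+\frac1{25}<\beta+\frac1{20}$. The winning committees are therefore the regular committees that maximize $\sum_{v\in I}1/q(v)$.

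If $I$ encodes the assignment $\alpha\in\{0,1\}^r$, then
$$F\sum_{v\in I}\frac1{q(v)}=\frac m{q_1}+\sum_{i=1}^rR(L_i^-)+\delta\sum_{i=1}^r2^{r-i}\alpha_i.$$
Only the last term depends on $I$. So every winning committee encodes the lexicographically largest satisfying assignment. Let $c^*$ be a cycle vertex labelled $x_p$, and apply Lemma 1(a). ∎

In the instances produced by our reductions, $c^*$ belongs either to all winning committees or to none. This has two further consequences.

**Corollary 12.** *Theorems 8 and 11 also hold for the problem of deciding whether $c^*$ belongs to every winning committee. Moreover, unless $\Theta_2^p=\Delta_2^p$, no polynomial-time algorithm with one round of parallel NP queries computes a winning committee for leximax-Phragmén or for var-Phragmén.*

*Proof.* Hardness follows from the observation above. For membership, let the last query in the proof of Theorem 3 ask for an optimal committee without $c^*$.

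For the second claim, any single winning committee decides the instances produced by our reductions. Such an algorithm would therefore place a $\Delta_2^p$-hard problem in $\Theta_2^p$. ∎

## 7 Conclusion

We have determined the complexity of Candidate Winner for three load-balancing committee rules. Minimizing the maximum load is $\Theta_2^p$-complete, like the Monroe and Chamberlin–Courant rules. Breaking its ties lexicographically makes the problem $\Delta_2^p$-complete, and this happens for exactly those constant bounds on $s$ and $d$ that are not covered by our polynomial-time algorithm. Minimizing the variance is $\Delta_2^p$-complete as well.

The classification for var-Phragmén remains incomplete for small degrees. Its threshold problem is NP-complete on $(2,3)$-bounded elections [1], whereas our proof of $\Delta_2^p$-hardness uses six supporters per candidate. It would be interesting to know whether three suffice.
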